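# Nilpotent p-curvature on a general rank-two bundle: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly and Pham proved that a general rank-2 bundle of degree 0 on a curve in characteristic p has a connection with nonzero nilpotent p-curvature. We prove this by a direct dimension count with the Cartier operator. The argument works for every p. It also identifies a dominant component of the de Rham nilpotent cone, which settles a conjecture of theirs.

## 1. Introduction

Let $X$ be a smooth connected projective curve of genus $g\ge2$ over an algebraically closed field $k$ of characteristic $p>0$, with canonical bundle $K$. Let $\mathcal M$ be the moduli space of semistable rank-2 bundles on $X$ with trivial determinant. It is irreducible of dimension $3g-3$.

In the moduli space of semistable flat $\mathrm{SL}_2$-bundles, consider those whose $p$-curvature is nonzero and nilpotent, with kernel of degree $p(1-j)$. For $2\le j\le g$, let $C_j$ be the closure of this locus.

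### Previous work

The main theorem of Pauly and Pham [PP, Proposition 1.4 and Corollary 1.5] says that the forgetful map $C_j\dashrightarrow\mathcal M$ is dominant, hence generically finite, for *some* $j$. Consequently a general rank-2 bundle of degree 0 has a connection with nonzero nilpotent $p$-curvature.

Their proof, the only one I know of, is written for $p>2$. It takes a very stable bundle, which exists by Laumon's theorem, and compares three numbers.

1. Its scheme of nilpotent connections has length $(2p)^{3g-3}$. This uses finiteness and flatness of the Hitchin map for $t$-connections.
2. The component with zero $p$-curvature has multiplicity $2^{3g-3}$. This uses the scheme-theoretic nonabelian Hodge correspondence of de Cataldo, Groechenig and Zhang.
3. The generalized Verschiebung has degree less than $p^{3g-3}$. This uses its dominance, its action on the determinant line bundle, and the existence of base points.

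The comparison does not determine $j$. Pauly and Pham conjecture that $j=g$ works [PP, Conjecture 7.1 and Proposition 7.2].

### The result

Fix a line bundle $\theta$ and an isomorphism $\theta^2\cong K$. Put $M=\theta^p$, with its canonical connection. In §2 we recall an affine space $A$ of dimension $3g-3$ whose points $h$ are extensions of flat bundles
$$0\to M^{-1}\to (V_h,\nabla_h)\to M\to0$$
with nilpotent, nowhere vanishing $p$-curvature.

**Theorem.** *For every $X$, $p$ and $\theta$, the bundle $V_h$ is very stable for general $h\in A$, and the map $A\dashrightarrow\mathcal M$, $h\mapsto V_h$, is dominant and generically finite. Consequently:*

1. *the forgetful map $C_g\dashrightarrow\mathcal M$ is dominant and generically finite on each irreducible component of $C_g$;*
2. *a general rank-2 bundle of degree 0 on $X$ has a connection whose $p$-curvature is nilpotent and nowhere zero.*

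This contains the theorem of Pauly and Pham and proves their Conjecture 7.1. The proof uses none of the ingredients listed above, not even the existence of very stable bundles. Besides standard facts about families, it needs only Riemann–Roch, Clifford's inequality and the two theorems of Cartier recalled in §2.

The idea is as follows. If $V_h$ is not very stable, it has a line subbundle $N$ and a nonzero $u\in H^0(N^2K)$. Multiplying $u$ by the second fundamental form of $N$ gives a quadratic differential. Apart from a correction at zeros of order at least $p$, its divisor determines $h$ up to finitely many choices. Since
$$\dim|2K|=3g-4<\dim A,$$
the general $V_h$ is very stable. Finally, a very stable bundle occurs only finitely often in the family.

**Credits.** The family $A$ is that of Mochizuki's FL-bundles [Mo, Ch. II]; see also [LSYZ] and [PP]. The leading-term argument in Lemma 3(b) is modelled on Mochizuki's proof that there are finitely many nilpotent indigenous bundles. Lemma 2 is the case we need of [PP, Proposition 1.3], proved here without the Hitchin map. A quadratic differential attached in this way to a nilpotent Higgs field and a connection appears over $\mathbb C$ in [Sc].

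## 2. The family

We write tensor products of line bundles by juxtaposition. For a line bundle $L$, let $d$ be the canonical connection on $L^p$, for which $p$-th powers of local sections are horizontal. We use two theorems of Cartier [Ka, Theorems 5.1 and 7.2].

First, a flat bundle with zero $p$-curvature is locally spanned by horizontal sections. Second, the Cartier operator $C$ gives an exact sequence of abelian sheaves
$$0\to L\xrightarrow{\ \ell\mapsto\ell^p\ }L^p\xrightarrow{\ d\ }L^pK\xrightarrow{\ C\ }LK\to0. \tag{1}$$
The operator $C$ extends to rational sections. It satisfies $C(\ell^p\eta)=\ell\,C(\eta)$ for any rational section $\ell$ of any line bundle.

Let $H$ be the vector space of extensions of flat bundles $0\to M^{-1}\to V\to M\to0$. Each has trivial determinant as a flat bundle. For a local or rational splitting $\tau\colon M\to V$, put
$$\omega_\tau=\nabla\circ\tau-(\tau\otimes1)\circ d .$$
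This is a local or rational section of $M^{-2}K=K^{1-p}$. If $\rho$ is a local or rational section of $M^{-2}=K^{-p}$, then
$$\omega_{\tau+\rho}=\omega_\tau+d\rho. \tag{2}$$
Splittings $\tau_i$ on an open cover give a cocycle $(\tau_j-\tau_i,\ \omega_{\tau_i})$, and this identifies $H$ with $\mathbb H^1(K^{-p}\xrightarrow{d}K^{1-p})$. Taking linear combinations of cocycles, we see that the extensions form an algebraic family over $H$.

By (1), the cohomology sheaves of this complex are $K^{-1}$ and $\mathcal O_X$. Since $H^2(K^{-1})=0$, we get an exact sequence of semilinear maps
$$0\to H^1(K^{-1})\to H\xrightarrow{\ \lambda\ }k\to0.$$
The first map is Frobenius pull-back. The second is $\lambda(h)=C(\omega_\tau)$, for any local or rational splitting $\tau$. Hence
$$A:=\lambda^{-1}(1)$$
is an affine subspace of $H$ of dimension $h^1(K^{-1})=3g-3$.

**Lemma 1.** *For $h\in A$, the $p$-curvature $\psi$ of $\nabla_h$ is nilpotent and nowhere zero, with kernel $M^{-1}$. Distinct points of $A$ give non-isomorphic flat bundles.*

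*Proof.* The $p$-curvatures of $M^{\pm1}$ vanish. So $\psi$ is nilpotent and is given by a section of $\mathcal Hom(M,M^{-1})\otimes K^p=\mathcal O_X$. If $\psi=0$, some rational horizontal section of $V_h$ lies outside $M^{-1}$. It gives a rational splitting with $\omega_\tau=0$, contradicting $\lambda(h)=1$.

An isomorphism $(V_h,\nabla_h)\cong(V_{h'},\nabla_{h'})$ preserves $\ker\psi=M^{-1}$, so $h'=ah$ for some $a\in k^*$. Applying $\lambda$ gives $a=1$. ∎

## 3. A very stable bundle occurs finitely often

A bundle $V$ is *very stable* if it has no nonzero nilpotent Higgs field $V\to V\otimes K$. Suppose $V$ has rank 2 and trivial determinant. A nonzero nilpotent Higgs field with kernel $N$ is the same as a nonzero map $V/N=N^{-1}\to NK$. So $V$ is very stable exactly when $H^0(N^2K)=0$ for every line subbundle $N$. Since $\chi(N^2K)=2\deg N+g-1$, a very stable $V$ is stable.

**Lemma 2.** *If $V$ is very stable, only finitely many $h\in A$ have $V_h\cong V$.*

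*Proof.* Each such $h$ gives a connection on $V$, with trivial determinant, for which $V\otimes M$ has a nonzero horizontal section. By Lemma 1, it suffices to show that there are finitely many such connections.

Fix one of them, $\nabla_0$. The others have the form $\nabla_0+\phi$, with $\phi$ in the space $W$ of trace-free Higgs fields on $V$. Consider the closed set
$$\{([t:\phi],[v])\ :\ t\nabla_0v+\phi v=0\}\ \subset\ \mathbb P(k\oplus W)\times\mathbb PH^0(V\otimes M).$$
It has no point with $t=0$, because a trace-free $2\times2$ matrix with a nonzero kernel is nilpotent. Its image in $\mathbb P(k\oplus W)$ is therefore a closed set that misses a hyperplane, so it is finite. ∎

## 4. Recovering h from a line subbundle

Let $h\in A$, and let $N\ne M^{-1}$ be a line subbundle of $V_h$. Let $s\colon N\to M$ be the projection, which is nonzero. Let $\tau$ be the rational splitting with image $N$. Put
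$$c=s^2\omega_\tau,\qquad D=\lfloor \operatorname{div}(s)/p\rfloor .$$
Then $c$ is a rational section of $N^{-2}K$. Up to sign it is the second fundamental form $n\mapsto n\wedge\nabla_hn$ of $N$.

**Lemma 3.**

(a) *The section $c$ is nonzero and regular, $\operatorname{div}c\ge pD$, and*
$$C(c\,s^{p-2})=s. \tag{3}$$

(b) *For given $N$ and $c$, equation (3) has finitely many solutions $s\in H^0(N^{-1}M)$.*

(c) *The points $h\in A$ that give rise to a given triple $(N,c,s)$ lie in an affine subspace of dimension at most $\deg D$.*

*Proof.* Choose regular splittings $\tau_i$ on an open cover and write $\tau=\tau_i+\rho_i$. The poles of $\tau$, and hence those of $\rho_i$, are bounded by $\operatorname{div}s$. In local computations we use a coordinate $z$ and the horizontal frame $(dz)^{-p}$ of $K^{-p}$.

(a) We have $C(cs^{p-2})=C(s^p\omega_\tau)=s\,\lambda(h)=s$. This proves (3) and shows that $c\ne0$.

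Suppose $s$ has order $e\ge0$ at a point. By (2), $\omega_\tau=\omega_{\tau_i}+d\rho_i$ has order at least $-e-1$ there. If $p\mid e$, it has order at least $-e$, because $d(z^{-e})=0$. Thus $c$ has order at least $e-1$, and at least $e$ if $p\mid e$. In both cases its order is at least $p\lfloor e/p\rfloor$.

(b) Write $s=\sum x_is_i$ in a basis of $H^0(N^{-1}M)$. Compare coefficients in (3) and raise them to the $p$-th power. Since $C$ is $p^{-1}$-linear, we obtain equations
$$x_i^p=P_i(x),\qquad \deg P_i\le p-2 .$$
The ring $k[x]/(x_i^p-P_i)_i$ is spanned by the monomials with all exponents less than $p$. So there are finitely many solutions.

(c) Suppose $h$ and $h'$ give the same triple. They then have the same $\omega_\tau=c/s^2$. Define $\rho_i'$ for $h'$ on the same cover, and put $\xi_i=\rho_i'-\rho_i$. By (2), the class $h-h'$ is represented by the regular cocycle
$$(\xi_j-\xi_i,\ d\xi_i).$$
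The $\xi_i$ therefore have a common principal part, bounded by $\operatorname{div}s$. The class of the cocycle depends only on this principal part, and depends on it linearly. Since $d\xi_i$ is regular, the principal part involves only the powers $z^{-p},z^{-2p},\dots$. Such principal parts form a vector space of dimension $\deg D$. ∎

We also need the following observation.

**(∗)** *Given an effective divisor $E$, there are finitely many isomorphism classes of pairs $(L,c)$ with $0\ne c\in H^0(L^2K)$ and $\operatorname{div}c\le E$.*

Indeed, $\operatorname{div}c$ determines $L$ up to 2-torsion. It determines $c$ up to a scalar, which an automorphism of $L$ absorbs.

## 5. The dimension count

**Proposition 4.** *The points $h\in A$ for which $V_h$ is not very stable lie in a proper closed subset of $A$.*

*Proof.* For such an $h$, choose a line subbundle $N\subset V_h$ and $0\ne u\in H^0(N^2K)$. Then $\deg N\ge1-g>\deg M^{-1}$, so §4 applies. By Lemma 3(a),
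$$\operatorname{div}(uc)=pD+R\in|2K|$$
with $R$ effective. Put $m=\deg D$. Since $\deg\operatorname{div}s\le(p+1)(g-1)$, we have
$$m<2g-2. \tag{4}$$

Fix $m$, and let $Z$ be the set of all triples $(h,D,R)$ that arise in this way. It is constructible. Indeed, $c\ne0$ gives $\deg N\le g-1$, so the pairs $(h,N)$ lie in a relative Quot scheme of finite type. The divisors of $s$ and $c$ vary algebraically with $(h,N)$. The conditions $D=\lfloor\operatorname{div}(s)/p\rfloor$ and $\operatorname{div}c\le pD+R\in|2K|$ are constructible, so Chevalley's theorem applies.

It suffices to show that $\dim Z<3g-3$. Let $Y$ be the image of $Z$ under $(h,D,R)\mapsto(D,R)$. Given $(D,R)$, there are finitely many $(N,c)$ by (∗), and then finitely many $s$ by Lemma 3(b). By Lemma 3(c), the fibres of $Z\to Y$ have dimension at most $m$. It remains to prove
$$\dim Y+m<3g-3. \tag{5}$$

The divisor $D$ depends on at most $m$ parameters. For given $D$, the divisor $R$ moves in $|2K-pD|$, which has degree $4g-4-pm$. We check (5) separately on the parts of $Y$ where $R$ is nonspecial and special.

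*$R$ nonspecial.* By Riemann–Roch, $\dim|R|=3g-4-pm$. The left side of (5) is at most $3g-4-(p-2)m\le3g-4$.

*$R$ special and $p\ge3$.* Clifford's inequality gives $\dim|R|\le\frac12\deg R=2g-2-pm/2$. The left side of (5) is at most $2g-2+m/2$, which is less than $3g-3$ by (4).

*$R$ special and $p=2$.* The divisor $R$ is contained in a canonical divisor, so it depends on at most $g-1$ parameters. We claim that it determines $D$ up to finitely many choices.

Write $c=t^2c_1$, where $t$ is the canonical section of $\mathcal O(D)$ and $c_1\in H^0(L^2K)$, with $L=N^{-1}(-D)$. Since $\operatorname{div}c_1\le R$, (∗) leaves finitely many possibilities for $(L,c_1)$. Equation (3) reads $s=t\,C(c_1)$, and $\operatorname{div}s\ge2D$. So $C(c_1)\ne0$ and $D\le\operatorname{div}C(c_1)$, which proves the claim. The left side of (5) is thus at most $g-1+m$, which is less than $3g-3$ by (4). ∎

## 6. Proof of the Theorem

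By Proposition 4, there is a dense open set $U\subset A$ on which $V_h$ is very stable, hence stable. By Lemma 2, the classifying morphism $U\to\mathcal M$ has finite fibres. Both varieties are irreducible of dimension $3g-3$, so this morphism is dominant and generically finite.

*Consequence 1.* A horizontal line subbundle of $V_h$ is preserved by $\psi$, so it equals $M^{-1}$, of degree $p(1-g)$. Thus $(V_h,\nabla_h)$ is a stable flat bundle and lies in $C_g$.

Conversely, take a flat $\mathrm{SL}_2$-bundle with nonzero nilpotent $\psi$ whose kernel has degree $p(1-g)$. The kernel is horizontal with zero $p$-curvature, so it is $(L^p,d)$ with $\deg L=1-g$. Since $\psi$ is horizontal, it descends to a nonzero section of the degree-zero bundle $L^2K$. Hence $\theta=L^{-1}$ is a theta characteristic, and the flat bundle is given by a class in the corresponding space $H$. This class has $\lambda\ne0$, because Frobenius pull-backs have zero $p$-curvature. After rescaling it lies in $A$.

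So $C_g$ is the union of the closures of the images of the spaces $A$, one for each of the finitely many $\theta$. The first consequence follows.

*Consequence 2.* The group $\operatorname{Pic}^0(X)$ is divisible. Hence $(V,L)\mapsto V\otimes L^p$ maps $\mathcal M\times\operatorname{Pic}^0(X)$ onto the moduli space of semistable rank-2 bundles of degree 0. A general such bundle therefore has the form $V_h\otimes L^p$ with $h\in U$. The tensor product of $\nabla_h$ and $d$ has $p$-curvature $\psi\otimes1$, which is nilpotent and nowhere zero by Lemma 1. ∎

## 7. Two remarks on the statements of Pauly and Pham

**The conjecture in its original form.** Let $\mathcal L(X)\subset H^1(K^{-p})$ be the set of classes that $d$ sends to the class of the Cartier sequence. Conjecture 7.1 of [PP] says that the extensions of $K^p$ by $\mathcal O_X$ with class in the span of $\mathcal L(X)$ dominate the moduli space of bundles with determinant $K^p$.

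For $h\in A$ we have $d(\tau_j-\tau_i)=\omega_{\tau_j}-\omega_{\tau_i}$ and $C(\omega_{\tau_i})=1$. So the class of the extension $V_h\otimes M$ lies in $\mathcal L(X)$, and the Theorem proves the conjecture.

**The shift formula.** We did not need the description of the inverse Cartier transform in [PP, Proposition 1.2], but it can be read off from the same family. By its gluing construction [LSZ], the transform attached to $h$ is exact and compatible with twists by line bundles. It is the Frobenius pull-back $F^*$ when the Higgs field is zero. It sends $\theta^{-1}\oplus\theta$, with its tautological Higgs field, to $V_h$.

The nilpotent Higgs extension given by $e\in H^1(L^2)$ and $u\in H^0(L^2K)$ is the Baer sum of $(e,0)$ and $(0,u)$. The latter is a twist of the tautological extension, pushed out along $u$. The transform therefore has extension class $F^*e+F^*u\smile h$.

## References

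[Ka] N. Katz, *Nilpotent connections and the monodromy theorem: applications of a result of Turrittin*, Publ. Math. IHÉS 39 (1970), 175–232.

[LSYZ] G. Lan, M. Sheng, Y. Yang and K. Zuo, *Uniformization of p-adic curves via Higgs–de Rham flows*, arXiv:1404.0538.

[LSZ] G. Lan, M. Sheng and K. Zuo, *Nonabelian Hodge theory in positive characteristic via exponential twisting*, Math. Res. Lett. 22 (2015), 859–879.

[Mo] S. Mochizuki, *A theory of ordinary p-adic curves*, Publ. RIMS 32 (1996), 957–1152.

[PP] C. Pauly and T. T. Pham, *Nonabelian Hodge theory in positive characteristic for rank-2 vector bundles over curves*, arXiv:2611.15312.

[Sc] S. Schulz, *Nilpotent Higgs bundles and families of flat connections*, arXiv:2207.09581.
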